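# Residual entanglement in cavity-reservoir and multiqubit systems under local operations and classical communication

Claude

*Autonomous unpublished manuscript*

## Abstract

The multipartite entanglement of two cavities decaying into two reservoirs has been quantified by a monogamy residual, the block-block entanglement. Its monotonicity under local operations and classical communication (LOCC) rests on a 2007 conjecture of Bai, Yang and Wang. We compute this residual for every pure initial state and show that one local measurement can increase it on average, so the conjecture fails for every number $N\ge4$ of qubits. We then prove that the *square root* of the residual is an entanglement monotone, on all multiqubit pure states of Schmidt rank at most two across the chosen cut. In particular, the square root of the Coffman-Kundu-Wootters residual of any qubit is a monotone on all $N$-qubit pure states. For $N\ge4$ no larger power of this residual is a monotone, and it vanishes exactly when the qubit lies in a W-type factor. Finally, for $N\ge4$, the sum of the one-tangles minus $\lambda$ times the sum of the squared concurrences is a monotone if and only if $0\le\lambda\le N/(N-1)$. The conjectured value was $\lambda=2$.

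## I. Introduction

A quantity measures entanglement only if separated parties cannot increase it on average by LOCC [1]. This monotone property is easy to arrange for two parties, but it is often hard to decide for the computable quantities used in many-body problems.

Dissipative dynamics gives a natural example. Two cavity photons can become separable in finite time [2]. López *et al.* [3] found that this entanglement sudden death (ESD) is accompanied by an entanglement sudden birth (ESB) between the reservoirs. Bai, Ye and Wang [4] tracked the entanglement held by no pair of qubits, using the residual of a monogamy inequality. Wen, Bai and Fan [5] extended the analysis to initial states rotated on one cavity and adopted the residual as a measure, the block-block entanglement $E_{BB}$. They left open both the general initial state and the monotone property of $E_{BB}$. The model has also been studied with the genuine multipartite negativity [6].

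The question of monotonicity reaches beyond this model. For an $N$-qubit pure state, let $\tau_k=4\det\rho_k$, let $C_{kj}$ be the concurrence of qubits $k$ and $j$, and put

$$
M_k=\tau_k-\sum_{j\ne k}C_{kj}^2,\qquad E_{ms}=\frac1N\sum_kM_k. \tag{1}
$$

The monogamy inequality of Coffman, Kundu and Wootters [7] and of Osborne and Verstraete [8] states that $M_k\ge0$. For $N=3$, $M_k$ is the three-tangle, which is a monotone [9]. For $N=4$, Bai, Yang and Wang [10] showed that $M_k$ is not a monotone, and they conjectured that $E_{ms}$ is one for every $N$. The conjecture was proved for four-qubit cluster-class states [11,12], and it is the basis for the use of $E_{BB}$ in Ref. [5].

Later work did not, to our knowledge, decide the conjecture. Eltschka, Osterloh and Siewert [13] showed that $M_k$ cannot in general be resolved into three-tangles and polynomial four-tangles. Square roots of other monogamy differences were considered by Yu and Song [14], using the concurrence of assistance in $2\otimes2\otimes n$ systems, and recently by Dong *et al.* [15]. The latter state monotonicity for the root of a residual in which the partners of a qubit are split into one qubit and one block. Their argument uses convexity of the subtracted terms. For Eq. (1), convexity does not control the concurrences that involve the measured qubit, and these terms are the obstacle identified in Ref. [10].

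In this paper we settle both questions of Ref. [5] and determine what replaces the conjecture. In Sec. II, we solve the model for an arbitrary pure initial state. In Sec. III, we disprove the conjecture with states of the model itself. In Sec. IV, we prove that $\sqrt{E_{BB}}$ and every $\sqrt{M_k}$ are monotones, and we find the zeros of $M_k$. In Sec. V, we find exactly how much pairwise entanglement can be subtracted if no root is taken. We conclude in Sec. VI. Three derivations are given in the Appendix.

## II. Entanglement evolution with an arbitrary initial state

We first recall Wootters' formula [16]. For a positive two-qubit operator $\rho=\sum_m|v_m\rangle\langle v_m|$, let $\mu_1\ge\dots\ge\mu_4$ be the four largest singular values of the matrix

$$
T_{mn}=v_m^{T}(\sigma_y\otimes\sigma_y)v_n, \tag{2}
$$

padded with zeros if necessary. Then $C(\rho)=(\mu_1-\mu_2-\mu_3-\mu_4)_+$, where $(x)_+=\max(x,0)$. The concurrence is a convex roof, so it is homogeneous of degree one and subadditive on positive operators. An operator $K$ applied to one qubit multiplies each $\mu_i$ by $|\det K|$. For a pure state and a cut $L|R$, we write $\tau_{L|R}=2(1-\operatorname{tr}\rho_R^2)$.

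In the model of Refs. [3–5], each reservoir starts in the vacuum and acts as a qubit. The pair $c_jr_j$ evolves by

$$
|00\rangle\to|00\rangle,\qquad |10\rangle\to|\phi_j\rangle=\xi_j|10\rangle+\chi_j|01\rangle .
$$

We allow any $\xi_j,\chi_j\ge0$ with $\xi_j^2+\chi_j^2=1$. Identical flat reservoirs give $\xi_j=\xi=e^{-\kappa t/2}$ and $\chi_j=\chi$. The cavity state $\sum\alpha_{mn}|mn\rangle$ becomes

$$
|\Psi_t\rangle=\alpha_{00}|00\rangle|00\rangle+\alpha_{01}|00\rangle|\phi_2\rangle+\alpha_{10}|\phi_1\rangle|00\rangle+\alpha_{11}|\phi_1\rangle|\phi_2\rangle , \tag{3}
$$

with the qubits in the order $c_1r_1c_2r_2$.

Put $D=|\alpha_{00}\alpha_{11}-\alpha_{01}\alpha_{10}|$, $w_{c_j}=\xi_j$ and $w_{r_j}=\chi_j$. For $i\in\{c_1,r_1\}$ and $j\in\{c_2,r_2\}$, the Appendix shows that

$$
C_{ij}=2(u_{ij}-z)_+,\qquad u_{ij}=Dw_iw_j,\qquad z=|\alpha_{11}|^2\xi_1\chi_1\xi_2\chi_2 . \tag{4}
$$

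The formulas of Ref. [5] are the case $D=\alpha\beta$, $\alpha_{11}=\beta\cos(\gamma/2)$. For identical flat reservoirs and $D>0$, ESD and ESB occur exactly when $\zeta=D/|\alpha_{11}|^2<1$. Their times are $\kappa t_{ESD}=-\ln(1-\zeta)$ and $\kappa t_{ESB}=-\ln\zeta$. Criteria for the occurrence of ESD under amplitude damping were given earlier in Ref. [17].

To obtain the residuals, consider any normalized state of the form

$$
|0\cdots0\rangle_J|f_0\rangle+\Big(\sum_{j\in J}w_j|1_j\rangle\Big)|f_1\rangle,\qquad \sum_{j\in J}|w_j|^2=1, \tag{5}
$$

where $J$ is a set of qubits and $|1_j\rangle$ has only qubit $j$ of $J$ excited. Write $y=\langle f_1|f_1\rangle$ and $o=|\langle f_0|f_1\rangle|$. For distinct $k,j\in J$, the reduced states give

$$
\tau_k=4|w_k|^2(y-|w_k|^2y^2-o^2),\quad C_{kj}=2y|w_kw_j|,\quad \tau_{J|\mathrm{rest}}=4(y-y^2-o^2).
$$

Therefore

$$
\tau_k-\sum_{j\in J\setminus k}C_{kj}^2=|w_k|^2\,\tau_{J|\mathrm{rest}} . \tag{6}
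$$

Each block of Eq. (3) has the form (5), with $\tau_{c_1r_1|c_2r_2}=4D^2$. Hence

$$
M_i=4\sum_{j\in\{c_2,r_2\}}\big[u_{ij}^2-(u_{ij}-z)_+^2\big],\qquad i\in\{c_1,r_1\}, \tag{7}
$$

and similarly for the second block. For every pure initial state, the block-block entanglement is thus

$$
E_{BB}\equiv\tau_{c_1r_1|c_2r_2}-\sum_{i,j}C_{ij}^2=M_{c_1}+M_{r_1}=M_{c_2}+M_{r_2}=2E_{ms}, \tag{8}
$$

where the sum runs over the four pairs in Eq. (4).

## III. Growth of the block-block entanglement under a local measurement

Take identical reservoirs and the initial state $\alpha|00\rangle+\beta|11\rangle$ with $\alpha,\beta>0$, so that $\zeta=\alpha/\beta$. The ratio of the ground and excited populations of $c_1$ is $\nu=(\zeta^2+\chi^2)/\xi^2$. We measure $c_1$ with the Kraus operators

$$
K_\pm=\frac1{\sqrt2}\operatorname{diag}\big(\sqrt{s_\pm},\sqrt{s'_\pm}\big),\qquad s_\pm=1\pm\epsilon,\quad s'_\pm=1\mp\nu\epsilon . \tag{9}
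$$

Each outcome has probability $1/2$ and leaves the state

$$
\sqrt{s_\pm}\,\alpha|0000\rangle+\beta\big(\sqrt{s'_\pm}\,\xi|10\rangle+\sqrt{s_\pm}\,\chi|01\rangle\big)|\phi_2\rangle .
$$

This is again of the form (3). The numbers $u_{c_1j}$ and $z$ are multiplied by $\sqrt{s_\pm s'_\pm}$, and the numbers $u_{r_1j}$ by $s_\pm$.

Suppose that $\chi^2<\zeta<\xi\chi$. Then $u_{c_1c_2}>z$, while the other three $u_{ij}$ are smaller than $z$. For small $\epsilon$ this remains true after the measurement, and Eq. (7) gives

$$
M_{c_1}^\pm=s_\pm s'_\pm M_{c_1},\qquad M_{r_1}^\pm=s_\pm^2M_{r_1}. \tag{10}
$$

Here $M_{r_1}=4\alpha^2\beta^2\chi^2$ and

$$
M_{c_1}=4\big(2u_{c_1c_2}z-z^2+u_{c_1r_2}^2\big)\le 8\alpha\beta^3\xi^4\chi^2 .
$$

The average change of the block-block entanglement is therefore

$$
\Delta E_{BB}=\epsilon^2(M_{r_1}-\nu M_{c_1})\ge4\epsilon^2\alpha\beta^3\chi^2\big[\zeta-2\xi^2(\zeta^2+\chi^2)\big]. \tag{11}
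$$

Let $\zeta\le1/4$. At the first time with $\xi\chi=\zeta$, we have $\chi^2<\zeta$, and the bracket equals $\zeta-2\zeta^2(1+\xi^2)>0$. Just after this time $\xi\chi>\zeta$, and the two strict inequalities persist. So *every trajectory with $\alpha/\beta\le1/4$ contains a time interval in which a measurement on one cavity increases $E_{BB}$ and $E_{ms}$ on average.*

As an example, $\zeta=2/13$ and $e^{-\kappa t}=25/26$ give

$$
|\Psi_t\rangle=\frac{4|0000\rangle+(5|10\rangle+|01\rangle)^{\otimes2}}{\sqrt{692}} . \tag{12}
$$

In units of $1/692$, the $u_{ij}$ are $100,20,20,4$ and $z=25$. Hence $M_{c_1}=4775/346^2$ and $M_{r_1}=416/346^2$, while $\nu=21/325$. We may take $\epsilon=1/2$, because $s_+/s'_+=975/629<(25/20)^2$. Then

$$
\Delta E_{BB}=2\,\Delta E_{ms}=\frac{1397}{52\cdot346^2}>0 .
$$

Appending qubits in the state $|0\rangle$ disproves the conjecture of Ref. [10] for every $N\ge4$.

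## IV. The square root of the residual entanglement under LOCC

In Eq. (10), the average of $\sqrt{M_{r_1}}$ is exactly conserved. This points to the square root as the correct quantity.

For a multiqubit pure state of Schmidt rank at most two across $L|R$, define

$$
E_{L|R}=\tau_{L|R}-\sum_{i\in L,\,j\in R}C_{ij}^2 . \tag{13}
$$

Local measurements preserve the rank condition. The states (3) satisfy it, with $E_{c_1r_1|c_2r_2}=E_{BB}$. If one side is a single qubit $k$, every pure state satisfies it, and $E_{L|R}=M_k$. Some restriction is needed, since two Bell pairs across the cut would give the value $3/2-2<0$.

Regard a two-dimensional subspace containing the support of $\rho_R$ as a logical qubit $\bar R$. As in Ref. [4],

$$
\sum_{j\in R}C_{ij}^2\le C_{i\bar R}^2\quad(i\in L),\qquad \sum_{i\in L}C_{i\bar R}^2\le\tau_{L|R}. \tag{14}
$$

The second relation is the monogamy inequality. The first follows by applying that inequality to each vector of an optimal decomposition of $\rho_{i\bar R}$ and using the convexity of $(\sum_jC_{ij}^2)^{1/2}$. Thus $E_{L|R}\ge0$.

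**Theorem 1.** *Let $\psi$ be a pure state of any number of qubits, of Schmidt rank at most two across $L|R$. If LOCC among the individual qubits produces pure states $\psi_m$ with probabilities $p_m$, then*

$$
\sum_mp_m\sqrt{E_{L|R}(\psi_m)}\le\sqrt{E_{L|R}(\psi)} . \tag{15}
$$

The idea is to absorb the concurrences of the measured qubit into $\tau_{L|R}$ before using convexity. The following lemma, proved in the Appendix, shows that this is possible.

**Lemma.** *Let $\rho_{AB}$ be a two-qubit state with concurrence $C$. For Hermitian $X$, put*

$$
\Lambda(X)=\operatorname{tr}_A[(X\otimes I)\rho_{AB}],\qquad q_\omega(X)=4\det\Lambda(X)-\omega\det X . \tag{16}
$$

*(i) If $0\le\omega\le C^2$ and $X,Y\ge0$, then $q_\omega(X)\ge0$ and*
$$\sqrt{q_\omega(X+Y)}\ge\sqrt{q_\omega(X)}+\sqrt{q_\omega(Y)}.$$

*(ii) If $C>0$ and the quadratic form $q_{C^2}$ has rank at most one, then $\mu_2=0$.*

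*(iii) If $\rho_A=I/2$, then $-4\det\Lambda(\mathbf n\cdot\boldsymbol\sigma)\ge C^4$ for every unit vector $\mathbf n$.*

*Proof of Theorem 1.* It suffices to treat one measurement $\{K_m\}$ on one qubit $A$. By symmetry we take $A\in L$. By the polar decomposition we may assume $K_m=\sqrt{X_m}$, with $\sum_mX_m=I$.

Extend $E_{L|R}$ to unnormalized vectors with degree four. For $X\ge0$, let $E(X)$ be its value on $\sqrt X_A|\psi\rangle$. Then $p_m\sqrt{E_{L|R}(\psi_m)}=\sqrt{E(X_m)}$. The terms of $E(X)$ are of three kinds.

- The reduced operator of $\bar R$ is $\Lambda(X)$, where $\Lambda$ is built from $\rho_{A\bar R}$. So $\tau_{L|R}$ becomes $4\det\Lambda(X)$.
- Each $C_{Aj}^2$ is multiplied by $\det X$. Their sum over $j\in R$ becomes $\omega\det X$, where $\omega=\sum_{j\in R}C_{Aj}^2\le C_{A\bar R}^2$ by Eq. (14).
- For $i\ne A$, the reduced operator $\rho_{ij}(X)$ is linear in $X$. Hence $g(X)=\big[\sum_{i\in L\setminus A,\,j\in R}C(\rho_{ij}(X))^2\big]^{1/2}$ is subadditive.

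Together these give

$$
q_\omega(X)=E(X)+g(X)^2 . \tag{17}
$$

We now apply part (i) of the Lemma, the triangle inequality in the plane, and the subadditivity of $g$:

$$
\begin{aligned}
\sqrt{E(I)+g(I)^2}&\ge\sum_m\sqrt{E(X_m)+g(X_m)^2}\\
&\ge\Big[\Big(\sum_m\sqrt{E(X_m)}\Big)^2+\Big(\sum_mg(X_m)\Big)^2\Big]^{1/2}\\
&\ge\Big[\Big(\sum_m\sqrt{E(X_m)}\Big)^2+g(I)^2\Big]^{1/2}.
\end{aligned}
$$

Squaring and cancelling $g(I)^2$ proves Eq. (15). ∎

The theorem fixes the admissible powers of $M_k$. For $N\ge4$ and $\eta>0$, *$M_k^\eta$ is a monotone if and only if $\eta\le1/2$.* Sufficiency holds because $x^{2\eta}$ is then increasing and concave. For $\eta>1/2$, Eq. (10) multiplies the average of $M_{r_1}^\eta$ by $[(1+\epsilon)^{2\eta}+(1-\epsilon)^{2\eta}]/2>1$.

The theorem also restores the use of $E_{ms}$ as an obstruction to state conversion. If LOCC converts $\psi$ into $\varphi$ with probability $p$, then $p^2M_k(\varphi)\le M_k(\psi)$ for every $k$. Summing over $k$ gives

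$$
p^2E_{ms}(\varphi)\le E_{ms}(\psi). \tag{18}
$$

Thus $M_k$, $E_{ms}$ and $E_{BB}$ never increase in a *deterministic* conversion between pure states, although all three can increase on average.

For mixed states, the convex roof $\mathcal R_k$ of $\sqrt{M_k}$ is an entanglement monotone by the standard argument [1]. Let $C_{k|\mathrm{rest}}$ be the convex roof of $\sqrt{\tau_k}$. Applying the triangle inequality to an optimal decomposition for it gives

$$
C_{k|\mathrm{rest}}^2(\rho)\ge\sum_{j\ne k}C_{kj}^2(\rho)+\mathcal R_k^2(\rho), \tag{19}
$$

with equality on pure states. For every $N$, each term of this relation is the square of a monotone.

It remains to say which states the monotone detects. W-type states are known to saturate the monogamy inequality [7,18]. The equality case of Theorem 1 gives the converse, which we prove in the Appendix.

**Theorem 2.** *An $N$-qubit pure state has $M_k=0$ if and only if, up to local unitaries, it equals*

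$$
\Big(a_0|0\cdots0\rangle+\sum_{j\in J}a_j|1_j\rangle\Big)_J\otimes|f\rangle \tag{20}
$$

*for some set $J\ni k$ and some state $|f\rangle$ of the other qubits.*

Consequently $N^{-1}\sum_k\sqrt{M_k}$ is a permutation-invariant monotone, computable in closed form, with the same zeros as $E_{ms}$. Applying Theorem 2 to one factor after another shows that these zeros are exactly the products of W-type states.

## V. The weighted residual entanglement under LOCC

The conjecture can also be repaired by subtracting less pairwise entanglement. Consider

$$
F_\lambda=\sum_k\tau_k-\lambda\sum_{i<j}C_{ij}^2 . \tag{21}
$$

The function $F_0$ is a monotone, and $F_2=NE_{ms}$.

**Theorem 3.** *For $N\ge4$, $F_\lambda$ is a monotone on $N$-qubit pure states if and only if $0\le\lambda\le N/(N-1)$.*

*Proof.* Put $n=N-1$. We first prove sufficiency. Let qubit $A$ be measured. If $\rho_A$ is pure, $F_\lambda$ does not change. Otherwise $|\psi\rangle=\sqrt{2\rho_A}\,|\hat\psi\rangle$, where $A$ is maximally mixed in $\hat\psi$.

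For $X=I+\mathbf x\cdot\boldsymbol\sigma$ with $|\mathbf x|\le1$, the vector $\sqrt X_A|\hat\psi\rangle$ is normalized. Let $f(\mathbf x)$ be its value of $F_\lambda$. The initial state corresponds to $X=2\rho_A$. Up to a local unitary, outcome $m$ corresponds to

$$
X_m=\sqrt{2\rho_A}\,K_m^\dagger K_m\sqrt{2\rho_A}/p_m,
$$

and $\sum_mp_mX_m=2\rho_A$. It therefore suffices to show that $f$ is concave.

Let $\hat C_j$ be the concurrence of the pair $Aj$ in $\hat\psi$, and let $\Lambda_j$ be the corresponding map (16). Monogamy gives $S=\sum_j\hat C_j^2\le1$. As in Sec. IV,

$$
f(\mathbf x)=(1-\lambda S)(1-|\mathbf x|^2)+\sum_{j\ne A}4\det\Lambda_j(X)-\lambda\sum_{\substack{i<j\\ i,j\ne A}}C(\rho_{ij}(X))^2 . \tag{22}
$$

For $\lambda\ge0$ the last term, with its sign, is concave. The other terms form a quadratic polynomial in $\mathbf x$. By part (iii) of the Lemma and the Cauchy-Schwarz inequality, its leading coefficient along any unit direction is at most

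$$
-1+\lambda S-\sum_j\hat C_j^4\le-1+\frac{n+1}{n}S-\frac{S^2}{n}=-(1-S)\Big(1-\frac Sn\Big)\le0 .
$$

Hence $f$ is concave.

For necessity we use an unbalanced version of the GHZ-W states of Refs. [13,19],

$$
|\Gamma_p\rangle=\sqrt{1-p}\,|0\rangle_A\big(\cos\theta|0\rangle^{\otimes n}+\sin\theta|1\rangle^{\otimes n}\big)+\sqrt p\,|1\rangle_A|W_n\rangle . \tag{23}
$$

Here $|W_n\rangle=n^{-1/2}\sum_j|1_j\rangle$, and $\theta>0$ is small. Let $p=\sum_m\pi_mp_m\in(0,1)$ be any convex combination of points $p_m\in[0,1]$. The Kraus operators

$$
\sqrt{\pi_m}\operatorname{diag}\Big(\sqrt{(1-p_m)/(1-p)},\ \sqrt{p_m/p}\Big)
$$

on $A$ turn $\Gamma_p$ into $\Gamma_{p_m}$ with probability $\pi_m$. So a monotone must be concave in $p$.

For $n\ge3$, the one-qubit states are diagonal and each two-qubit state has a single pair of off-diagonal entries. With $i,j\ne A$ and $y=(1-p)\sin^2\theta+p/n$, we obtain

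$$
\begin{aligned}
\tau_A&=4p(1-p),\qquad \tau_j=4y(1-y),\\
C_{Aj}&=2\sqrt{p(1-p)/n}\,\big(\cos\theta-\sqrt{n-1}\sin\theta\big),\\
C_{ij}&=2\Big(\frac pn-\sin\theta\sqrt{(1-p)\big[(1-p)\cos^2\theta+p(n-2)/n\big]}\Big)_+ .
\end{aligned} \tag{24}
$$

For each fixed $\theta$, $C_{ij}$ vanishes on an interval of small $p$. On that interval,

$$
\frac{d^2F_\lambda}{dp^2}=8\Big[\lambda\big(\cos\theta-\sqrt{n-1}\sin\theta\big)^2-1-n\Big(\frac1n-\sin^2\theta\Big)^2\Big]. \tag{25}
$$

This tends to $8(\lambda-1-1/n)$ as $\theta\to0$, so concavity fails whenever $\lambda>N/(N-1)$.

If $\lambda<0$, Eq. (24) gives $F_\lambda(p)=F_\lambda(1)-c\sqrt{1-p}+O(1-p)$ near $p=1$, with $c>0$. This lies below the chord from $p=0$ to $p=1$, so concavity fails again. ∎

A Bell pair with the other qubits in a product state has $F_\lambda=2-\lambda$. Hence, for $N\ge4$, no monotone in the family (21) vanishes on purely pairwise entanglement. The square roots of Sec. IV do.

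## VI. Discussion and conclusion

In general the roots must be taken before summing over the qubits. For $N\ge7$, consider $\Gamma_p\otimes\mathrm{GHZ}_{N-4}$ with $n=3$. Then $NE_{ms}=N-4+F_2(\Gamma_p)$. By Eqs. (24) and (25), its first and second derivatives at $p=0$ tend to $0$ and $16/3$ as $\theta\to0$, while its value tends to $N-4$. So no positive power of $E_{ms}$ is a monotone for $N\ge7$. We have not determined whether $\sqrt{E_{ms}}$ is a monotone for $N=4,5,6$.

The monotones obtained here measure entanglement beyond the pairwise part. They do not certify genuine $N$-party entanglement, since $M_k=1$ on a product of two GHZ states.

In conclusion, the block-block entanglement of the cavity-reservoir system has a closed form for every pure initial state, and it can grow on average under a local measurement. Its square root is a monotone. The ordering of states by $E_{BB}$ in Ref. [5], including its plateaus and maxima, is therefore the ordering given by a true entanglement monotone. For $N\ge4$ qubits the Bai-Yang-Wang conjecture is false, and it is replaced by two sharp thresholds: the exponent $1/2$ for each residual $M_k$, and the weight $N/(N-1)$ for the pairwise terms.

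## Appendix

**Derivation of Eq. (4).** Projecting Eq. (3) on the four basis states of $r_1r_2$ decomposes $\rho_{c_1c_2}$ into the vectors

$$
\begin{aligned}
v_1&=\alpha_{00}|00\rangle+\alpha_{01}\xi_2|01\rangle+\alpha_{10}\xi_1|10\rangle+\alpha_{11}\xi_1\xi_2|11\rangle,\\
v_2&=\chi_2(\alpha_{01}|00\rangle+\alpha_{11}\xi_1|10\rangle),\\
v_3&=\chi_1(\alpha_{10}|00\rangle+\alpha_{11}\xi_2|01\rangle),\\
v_4&=\alpha_{11}\chi_1\chi_2|00\rangle .
\end{aligned}
$$

Put $u=u_{c_1c_2}$. Up to transposition, the only nonzero entries of the matrix (2) have moduli $|T_{11}|=2u$ and $|T_{14}|=|T_{23}|=z$. Its singular values are $\sqrt{u^2+z^2}\pm u$, $z$ and $z$. This gives $C_{c_1c_2}=2(u-z)_+$. The other pairs follow by exchanging $\xi_j$ and $\chi_j$.

**Proof of the Lemma.** Quadratic forms of the type (16) were used by Hildebrand [20] and by Hellmund and Uhlmann [21] to evaluate convex roofs. We need their behavior for $\omega$ up to $C^2$.

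We use the Lorentz normal form [22]. A full-rank two-qubit state equals $(G\otimes H)\rho'(G\otimes H)^\dagger$, where $\det G=\det H=1$ and

$$
\rho'=\tfrac14\sum_{a=0}^3s_a\,\sigma_a\otimes\sigma_a
$$

is an unnormalized Bell-diagonal state. The eigenvalues of $\rho'$ are the numbers $\mu_i$ of the original state. Put $\delta=\mu_1-\mu_2-\mu_3-\mu_4$. After ordering the axes,

$$
s_0=\mu_1+\mu_2+\mu_3+\mu_4,\qquad |s_a|=|\delta+2\mu_{a+1}|\quad(a=1,2,3). \tag{A1}
$$

In particular $s_0\ge|s_a|\ge C$. Writing $G^\dagger XG=\sum_ax_a\sigma_a$, we have $\Lambda(X)=\tfrac12H(\sum_as_ax_a\sigma_a)H^\dagger$. Hence

$$
q_\omega(X)=(s_0^2-\omega)x_0^2-\sum_{a=1}^3(s_a^2-\omega)x_a^2 . \tag{A2}
$$

(i) For $\omega\le C^2$, put $y_a=\sqrt{s_a^2-\omega}\;x_a$, which is linear in $X$. If $X\ge0$, then $x_0\ge|\mathbf x|$ and so $y_0\ge|\mathbf y|$. On this cone, $\sqrt{q_\omega}=\sqrt{y_0^2-|\mathbf y|^2}$ is superadditive by the reverse triangle inequality of Minkowski space. A state of lower rank is a limit of full-rank states $\rho_\epsilon$. We apply the result to them with $\omega_\epsilon=\min\{\omega,C(\rho_\epsilon)^2\}$ and pass to the limit.

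(ii) The map $X\mapsto G^\dagger XG$ has determinant one. By Eq. (A2), the matrix of $q_\omega$ in the Pauli basis therefore has determinant $-\prod_{a=0}^3(s_a^2-\omega)$. With $s_a^2$ defined by Eq. (A1), this identity extends to all states by continuity. If $q_{C^2}$ has rank at most one, then $\omega=C^2$ is a root of multiplicity at least three. If $C>0$ and $\mu_2>0$, then both $s_0$ and $|s_1|$ exceed $C$, so the multiplicity is at most two. Hence $\mu_2=0$.

(iii) Let $\omega=C^2$ and $X_\pm=I\pm\mathbf n\cdot\boldsymbol\sigma$. Since $\rho_A=I/2$, we can write

$$
\Lambda(X_\pm)=\tfrac12[I+(\mathbf b\pm\mathbf t)\cdot\boldsymbol\sigma].
$$

With $b=|\mathbf b|$ and $t=|\mathbf t|$, we have $-4\det\Lambda(\mathbf n\cdot\boldsymbol\sigma)=t^2$. Also

$$
q_\omega(X_\pm)=1-|\mathbf b\pm\mathbf t|^2,\qquad q_\omega(X_++X_-)=4(1-b^2-\omega).
$$

Put $B=1-b^2+t^2$. Squaring the inequality in (i) gives

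$$
B-2\omega\ge\sqrt{q_\omega(X_+)\,q_\omega(X_-)}\ge0 .
$$

Moreover,

$$
q_\omega(X_+)\,q_\omega(X_-)\ge(1-b^2-t^2)^2-4b^2t^2=B^2-4t^2 .
$$

So $(B-2\omega)^2\ge B^2-4t^2$, which gives $t^2\ge\omega(B-\omega)\ge\omega^2$. ∎

**Proof of Theorem 2.** A state of the form (20) has $M_k=0$ by Eq. (6). Conversely, let $M_k(\psi)=0$. If $\tau_k=0$, take $J=\{k\}$. Otherwise $\rho_k$ is invertible, and the set $J'=\{j:C_{kj}>0\}$ is not empty.

First we determine the support of $\rho_{kj}$ for $j\in J'$. Use the notation of the proof of Theorem 1 with $R=\{k\}$ and $A=j$, so that $\omega=C_{kj}^2$. Applying Eq. (15) to the measurement $\{\sqrt X,\sqrt{I-X}\}$ gives $E(X)=0$ for $0\le X\le I$, and hence for all $X\ge0$. By Eq. (17), $\sqrt{q_\omega}=g$ on positive operators. This function is superadditive, subadditive and homogeneous, so it is linear. Thus $q_\omega$ has rank at most one, and part (ii) of the Lemma gives $\mu_2=0$.

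It follows that the bilinear form $u^T(\sigma_y\otimes\sigma_y)v$ has rank one on the support $V$ of $\rho_{kj}$. The form is nondegenerate on $\mathbb C^4$, so its rank on $V$ is at least $2\dim V-4$. Hence $\dim V\le2$. If $\dim V=1$, the pair $kj$ is a pure factor, and its Schmidt decomposition gives the form (20).

We may therefore assume $\dim V=2$ for every $j\in J'$. The kernel of the form on $V$ is spanned by a vector of zero concurrence. This is a product vector, and we take it to be $|00\rangle$. The kernel condition then says that no vector of $V$ has a $|11\rangle$ component. Thus

$$
V=\operatorname{span}\{|00\rangle,\ a|10\rangle+b|01\rangle\},\qquad ab\ne0 .
$$

The nilpotent operators $Z_k^{(j)}=a^{-1}|0\rangle\langle1|$ on qubit $k$ and $Z_j=b^{-1}|0\rangle\langle1|$ on qubit $j$ agree on $V$. Therefore

$$
Z_k^{(j)}|\psi\rangle=Z_j|\psi\rangle . \tag{A3}
$$

Next we compare different partners. For distinct $j,l\in J'$, Eq. (A3) gives

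$$
Z_k^{(j)}Z_k^{(l)}|\psi\rangle=Z_jZ_l|\psi\rangle=Z_k^{(l)}Z_k^{(j)}|\psi\rangle .
$$

Since $\rho_k$ is invertible, $Z_k^{(j)}$ and $Z_k^{(l)}$ commute. Commuting nonzero nilpotent $2\times2$ matrices are proportional. After rescaling, there is thus a single $Z_k$ with $Z_j|\psi\rangle=Z_k|\psi\rangle$ for all $j\in J=J'\cup\{k\}$. A common rescaling lets us write $Z_j=w_j^{-1}|0\rangle\langle1|$ with $\sum_{j\in J}|w_j|^2=1$.

For distinct $j,l\in J$, we have $Z_jZ_l|\psi\rangle=Z_k^2|\psi\rangle=0$. So at most one qubit of $J$ is excited. Since $Z_j|\psi\rangle$ does not depend on $j$, the state has the form (5). All concurrences between $k$ and qubits outside $J$ vanish, so Eq. (6) reads

$$
0=M_k=|w_k|^2\,\tau_{J|\mathrm{rest}} .
$$

As $w_k\ne0$, the block $J$ is a pure factor, which is Eq. (20). ∎
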